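\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\OL}{\mathcal O_\Lambda}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\adj}{adj}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
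\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Symplectic gerbes of Poisson manifolds of s-proper type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crainic, Fernandes and Mart\'inez Torres showed that the leaf space of a regular Poisson manifold of proper type is an integral affine orbifold carrying a symplectic gerbe. We study which gerbes occur in the s-proper and compact cases. Over a leaf space of finite type, the gerbe is annihilated by a multiple of the Duistermaat-Heckman polynomial. Conversely, if the second homotopy group vanishes and the fundamental group is built from abelian, free and surface groups, then every gerbe annihilated by a positive polynomial occurs. With no assumption on the homotopy groups, we determine up to integer multiples the gerbes that occur with K\"ahler leaves. We also show that the converse fails over a certain integral affine $4$-manifold of infinite type.
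\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Poisson manifold is of \emph{proper}, \emph{s-proper} or \emph{compact type} if it is integrated by an s-connected Hausdorff symplectic groupoid $(\cG,\Omega)$ which is proper, has proper source map, or is compact, respectively \cite{CFM1}. In the regular case, the main theorem of Crainic, Fernandes and Mart\'inez Torres \cite[Theorem 1.0.1]{CFM2} attaches three invariants to such an integration: an orbifold structure $\cB$ on the leaf space, an integral affine structure $\Lambda$ on $\cB$, and a symplectic gerbe. The gerbe is classified by its Lagrangian Dixmier-Douady class
\[ c_2(\cG,\Omega)\in H^2(\cB,\underline{\cT}_{\mathrm{Lagr}})\cong H^3(\cB,\OL), \]
where $\OL$ is the local system of integral affine functions, with stalk $\R\oplus\Z^q$. That theorem also describes when the class vanishes.

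It does not say which values the class can take. Every class is represented by some symplectic groupoid \cite[\S 8--9]{CFM2}, but that groupoid is built over a disjoint union of charts and is not s-connected. The sequel \cite{CFM3} extends the orbifold and affine structures to the non-regular case, and proves that compact type forces regularity. The examples of strong compact type in \cite{MT,Zw} have as leaf space a circle or a $2$-torus, where all gerbes are trivial.

\begin{definition}
A class $c\in H^3(\cB,\OL)$ is {\bf realizable} if $(\cB,\Lambda,c)$ are the invariants of an s-connected, s-proper symplectic integration of a regular Poisson manifold. If $\cB$ is compact, such an integration is compact.
\end{definition}

Our results are stated in terms of the following notion. A \emph{lattice} is a local system of finitely generated free abelian groups. If $E\subset\OL$ is a lattice and $S^nE$ is its symmetric power over $\Z$, then multiplication of functions turns each $P\in H^0(\cB,S^nE)$ into a polynomial function $b\mapsto P(b)$ on $\cB$. We call $P$ \emph{positive} if this function is everywhere positive.

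\begin{definition}
Let $A$ be a local system. A class $y\in H^k(\cB,A)$ is {\bf polynomially torsion} if $y\otimes P=0$ in $H^k(\cB,A\otimes S^nE)$ for some lattice $E\subset\OL$, some $n\geq 0$ and some positive $P\in H^0(\cB,S^nE)$.
\end{definition}

The case $n=0$ is ordinary torsion. We say that $\cB$ has \emph{finite type} if its classifying space is homotopy equivalent to a CW complex with finite skeleta. Compact orbifolds have finite type. Our first result adds a conclusion to the theorem of \cite{CFM2}.

\begin{theorem}\label{thm:A}
Let $(\cG,\Omega)$ be an s-connected, s-proper integration of a regular Poisson manifold of rank $2n$, whose leaf space $\cB$ has finite type. Then $c_2(\cG,\Omega)$ is polynomially torsion. More precisely, there are a lattice $E\subset\OL$, a section $\Vol\in H^0(\cB,S^nE)$ and an integer $k>0$ such that
\[ c_2(\cG,\Omega)\otimes k\Vol^2=0,\qquad \Vol(b)=\pm\, n!\,\iota(b)\vol(b). \]
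Here $\vol(b)$ is the symplectic volume of the leaf $b$, and $\iota(b)$ is the number of components of the isotropy groups along it.
\end{theorem}

The function $(\iota\cdot\vol)^2$ is the density of the Duistermaat-Heckman measure \cite[Theorem 1.0.3]{CFM2}.

Over a large class of bases this is the only obstruction. Call a group \emph{admissible} if it has a subgroup of finite index with a finite series of normal subgroups, each factor being a finitely generated free group, a finitely generated free abelian group, or the fundamental group of a closed orientable surface. Virtually polycyclic groups, for instance, are admissible.

\begin{theorem}\label{thm:B}
Let $\cB=\widetilde B/\Gamma$ be an integral affine orbifold of finite type, where $\widetilde B$ is a $2$-connected manifold and $\Gamma$ is an admissible group acting properly. A class in $H^3(\cB,\OL)$ is realizable if and only if it is polynomially torsion. In that case it is realizable with K\"ahler leaves.
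\end{theorem}

Here $\cB$ need not be compact, complete or effective. The answer depends on the affine structure and not only on the topology: $T^3\times\R$ has one integral affine structure for which every gerbe is realizable, and another for which only the trivial gerbe is (Example \ref{ex:two}).

The assumptions on homotopy groups can be traded for an assumption on the leaves. The \emph{fibers} of a realization are the fibers of the orbifold map $M\to\cB$. They are finite covers of the symplectic leaves, and they are the leaves themselves when $\cB$ is a manifold.

\begin{theorem}\label{thm:C}
Let $\cB$ be an integral affine orbifold of finite type which is the quotient of a manifold by a finite group. For $c\in H^3(\cB,\OL)$ the following are equivalent:
\begin{enumerate}[(a)]
\item a non-zero multiple of $c$ is realizable with fibers that have the hard Lefschetz property;
\item a non-zero multiple of $c$ is realizable with K\"ahler leaves;
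\item a non-zero multiple of $c$ equals $r\cup y$, where $L$ is a lattice, $r\in H^1(\cB,L^*\otimes\OL)$, and $y\in H^2(\cB,L)$ is polynomially torsion.
\end{enumerate}
If $\cB$ is a manifold, the leaves in (b) can be taken to be tori.
\end{theorem}

One would like to know that polynomial torsion always suffices. In that generality the statement is false, by a rigidity theorem for Hamiltonian fibrations.

\begin{theorem}\label{thm:D}
There is an integral affine $4$-manifold with a polynomially torsion class in $H^3(\OL)$ no non-zero multiple of which is realizable.
\end{theorem}

This manifold has infinite type. We do not know whether polynomial torsion suffices over every base of finite type. Example \ref{ex:sphere} shows that leaves without the hard Lefschetz property would be needed. We do not address the strong compactness types.

Several of the tools have classical models. The criterion of Section \ref{sec:criterion} extends the cocycle computations of \cite{DD} and \cite[\S 8.4]{CFM2}. Integrating $\omega^{n+1}$ along the fibers is a standard device for symplectic fibrations \cite{LM}, and the use of hard Lefschetz to control Leray differentials goes back to Blanchard and Deligne \cite{De}. What is different here is that the symplectic class varies with the base point. For $S^1$-gerbes, cup product constructions appear in \cite{Br}, and restrictions coming from finite-dimensional fibers in \cite{MS}. We also use Higman's linearization trick \cite{Hi}, and a d\'evissage modeled on those for good and algebraically good groups \cite{Se,KPT}.

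Section \ref{sec:criterion} reduces realizability to a condition on fiber bundles, and Section \ref{sec:volume} proves Theorem \ref{thm:A}. Section \ref{sec:tori} constructs realizations from torus bundles. Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Sections \ref{sec:I}, \ref{sec:II} and \ref{sec:further}.

\section{Gerbes and leafwise symplectic classes}\label{sec:criterion}

\subsection{Conventions}
Orbifolds are connected and possibly non-effective, and they are presented by proper \'etale groupoids. Their cohomology with local coefficients is that of the classifying space, and sheaves of modules over the sheaf $\cO$ of smooth functions are acyclic. Write $\cL=\underline{\cT}_{\mathrm{Lagr}}$ for the sheaf of Lagrangian sections of $\cT=T^*\cB/\Lambda$. The differential gives an exact sequence
\begin{equation}\label{eq:exp}
0\longrightarrow\OL\longrightarrow\cO\stackrel{e}{\longrightarrow}\cL\longrightarrow0,
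\end{equation}
by which we identify $H^2(\cB,\cL)$ with $H^3(\cB,\OL)$. The constant function $1$, regarded as an element of degree one of the symmetric algebra of $\OL$, is written $\one$.

Suppose $\cB$ has finite type. Its fundamental group is then finitely generated, so $\OL$ is the directed union of the lattices it contains. Moreover, cohomology commutes with directed unions, and the cohomology groups of a lattice are finitely generated. An identity between integral classes therefore holds up to a non-zero multiple as soon as it holds over $\R$.

Let $p:M\to\cB$ be a proper surjective submersion with connected fibers $F_b$. In an atlas $\cB\rightrightarrows T$, these are the fibers of the locally trivial bundle $M\times_\cB T\to T$. Let $\cF$ be the induced foliation. \emph{Sheaves on $\cB$ are pulled back to $M$ by $p^{-1}$ and keep their names.} Thus $\cO$ is the sheaf of basic functions on $M$, and $H^\bullet(M,\cO)$ is leafwise de Rham cohomology. By proper base change, $R^jp_*\cO$ is the sheaf of smooth sections of the flat bundle $\cH^j$ with fibers $H^j(F_b,\R)$. These sheaves are acyclic, so
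\begin{equation}\label{eq:leafwise}
H^2(M,\cO)=\Gamma(\cH^2).
\end{equation}
We write $H^\bullet(p,\cdot)$ for relative cohomology. A relative $3$-cocycle is a pair $(\gamma,w)$ of cochains on $\cB$ and $M$ with $\delta\gamma=0$ and $\delta w=p^*\gamma$. Since $\cO$ is acyclic on $\cB$, the map $(\delta f,w)\mapsto[p^*f-w]$ identifies $H^3(p,\cO)$ with $H^2(M,\cO)$.

\subsection{A criterion for realizability}
Every realization comes with a map $p$ as above, whose source $M$ is a manifold, and with a leafwise symplectic form $\omega$. In the next statement the sign of the leafwise de Rham isomorphism is normalized as in the proof. It plays no role later.

\begin{proposition}\label{prop:criterion}
Let $M$ be a manifold, $p:M\to\cB$ as above, $\omega$ a leafwise symplectic form and $c\in H^2(\cB,\cL)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(M,\cF,\omega)$ has an s-connected, s-proper symplectic integration with invariants $(\cB,\Lambda,c)$ and projection $p$;
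\item $p^*c=e[\omega]$ in $H^2(M,\cL)$;
\item some $\kappa\in H^3(p,\OL)$ maps to $c\in H^3(\cB,\OL)$ and to $[\omega]\in H^3(p,\cO)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[\S 9.2]{CFM2}, the class $c_2$ is a bijection from symplectic Morita classes of symplectic central extensions by $\cT$ onto $H^2(\cB,\cL)$, and each Morita class has a representative over an \'etale atlas. Fix such a representative $(\cG_0,\Omega_0)\rightrightarrows T$ of $c$. The extensions over $M\times_\cB M$ with class $c$ are then the gauge groupoids of the principal Hamiltonian $\cG_0$-spaces $X\to M$ with $X/\cT=M\times_\cB T$. Their s-fibers are torus bundles over the $F_b$, so they are s-connected and s-proper. Thus (i) asks for such an $X$ which induces $\omega$.

On an open cover $\{U_i\}$ of $M$, the map $p$ is given by submersions $U_i\to T$ and a cocycle with values in the atlas. We refine the cover whenever necessary. Compose this cocycle with local Lagrangian sections of the projection from $\cG_0$ to the atlas. This gives lifts $\tilde g_{ij}:U_{ij}\to\cG_0$ with $\tilde g_{ij}^*\Omega_0=0$. By the construction of $c_2$, the cocycle $\tilde c_{ijk}=\tilde g_{ij}\tilde g_{jk}\tilde g_{ki}$ represents $p^*c$. Any other lifts have the form $g_{ij}=\exp(\alpha_{ij})\tilde g_{ij}$, where $\alpha_{ij}$ is a $1$-form vanishing on $\cF$. They satisfy $g_{ij}^*\Omega_0=\d\alpha_{ij}$.

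Local sections of $X$ give lifts $g_{ij}$ forming a cocycle, and closed $2$-forms $\omega_i$ extending $\omega$, with $\omega_i-\omega_j=g_{ij}^*\Omega_0$. Conversely, such data glue the spaces $(\cG_0\times_TU_i,\Omega_0+\omega_i)$ to a space $X$. The form on $X$ is non-degenerate because, in action-angle coordinates, it reads $\sum\d\phi_a\wedge\d b_a+\omega_i$, and $\omega_i$ is non-degenerate on the level sets of $b$. So (i) is equivalent to the existence of such $\omega_i$ and $\alpha_{ij}$ with
\begin{equation}\label{eq:data}
\omega_i-\omega_j=\d\alpha_{ij},\qquad \delta\alpha+\tilde c\equiv0\pmod\Lambda .
\end{equation}
Given \eqref{eq:data}, write $\omega_i=\d\theta_i$ and $\theta_i-\theta_j=\alpha_{ij}+\d h_{ij}$. Then $\delta h$ is a cocycle of basic functions representing $[\omega]$, and $\d\delta h=-\delta\alpha\equiv\tilde c$. This is (ii).

Conversely, choose $1$-forms $\theta_i$ with $\d\theta_i|_\cF=\omega$, and functions $h_{ij}$ such that $\alpha_{ij}=\theta_i-\theta_j-\d h_{ij}$ vanishes on $\cF$. If (ii) holds, we can add basic functions to the $h_{ij}$ so that $\d\delta h\equiv\tilde c$. Then \eqref{eq:data} holds with $\omega_i=\d\theta_i$.

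Finally, let $f$ be an $\cO$-valued $2$-cochain on $\cB$ lifting a cocycle for $c$. Both (ii) and (iii) say that $[\omega]$ has a representative $p^*f-w$ with $w$ an $\OL$-valued cochain.
\end{proof}

Restricting $\kappa$ to the fibers gives a flat section $W_0$ of the local system with stalks $H^2(F_b,\cO_{\Lambda,b})$. Evaluating its coefficients at $b$ gives
\begin{equation}\label{eq:W0}
W_0(b)=\pm[\omega_b]\in H^2(F_b,\R).
\end{equation}
If $\cB$ has finite type then so does $M$, and $\kappa$ comes from $H^3(p,E)$ for some lattice $E\subset\OL$. We then obtain a lift $c_E\in H^3(\cB,E)$ of $c$, and forms with coefficients in $E_\R=E\otimes_\Z\R$:
\begin{equation}\label{eq:forms}
\gamma\in\Omega^3(\cB,E_\R),\qquad W\in\Omega^2(M,E_\R),\qquad \d W=p^*\gamma .
\end{equation}
Here $\gamma$ represents $c_E$, and $W$ restricts on each fiber to $W_0\in H^2(F_b,\Z)\otimes E$.

\section{The volume obstruction}\label{sec:volume}

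\subsection{Integration along the fibers}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $n=0$, then $p$ is an isomorphism and $c=0$ by Proposition \ref{prop:criterion}(iii). Let $n\geq1$ and take $\gamma$, $W$ as in \eqref{eq:forms}. Let $p_*$ denote integration along the fibers, oriented by $\omega$, and set
\[ \Vol=p_*(W^n),\qquad V'=p_*(W\otimes W^{n-1}). \]
These depend only on $W_0$, so they are flat sections of $S^nE$ and $E\otimes S^{n-1}E$. The fiber $F_b$ covers the leaf with degree $\iota(b)$, so \eqref{eq:W0} gives $\Vol(b)=\pm n!\,\iota(b)\vol(b)$. In particular $\Vol^2$ is positive.

Regard $E\otimes S^\bullet E$ as an $S^\bullet E$-module through its second factor. Since $W$ has even degree,
\[ \d\, p_*(W^{n+1})=(n+1)\,\gamma\Vol,\qquad
\d\, p_*(W\otimes W^n)=\gamma\otimes\Vol+\,n\,V'\gamma . \]
Hence
\[ \gamma\otimes\Vol^2=\d\Big(p_*(W\otimes W^n)\Vol-\frac n{n+1}\,V'\,p_*(W^{n+1})\Big). \]
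So $c_E\otimes\Vol^2$ vanishes over $\R$, and a positive multiple of it vanishes over $\Z$.
\end{proof}

\subsection{Example: Euclidean domains}

\begin{corollary}
Let $B\subset\R^q$ be a connected open set of finite type. Then every realizable class is torsion. If $B\subset(0,\infty)^q$, every torsion class is realizable.
\end{corollary}

\begin{proof}
The local system $\OL$ is constant, so $\Z P\to S^nE$ splits over $\Q$ for each positive $P$. Hence polynomially torsion classes are torsion.

A torsion class has the form $c=\sum x_i\otimes\tau_i$, where the $x_i$ are the coordinates and the $\tau_i\in H^3(B,\Z)$ are torsion. The space $B$ is dominated by a finite complex. By Serre's theorem \cite[Th\'eor\`eme 1.6]{Gr}, each $\tau_i$ is therefore the obstruction class of a bundle of complex projective spaces with projective unitary structure group. Equivalently, it is the transgression of a generator of $H^2$ of the fiber. On the fiber product $M$ of these bundles, take $\omega=\pm\sum x_i\,\omega_{\mathrm{FS},i}$, with Fubini-Study forms of area one. By \eqref{eq:leafwise}, Proposition \ref{prop:criterion}(iii) holds for one choice of sign.
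\end{proof}

These fibers are $1$-connected, so $p^*:H^2(B,\cL)\to H^2(M,\cL)$ is injective. By \cite[\S 8.4]{CFM2}, $p^*c$ is the Dazord-Delzant class of $M$. Taking for $B$ a regular neighborhood of $S^2\cup_2e^3$ gives an example in which that class is non-zero, as asked for in \cite[\S 7.5]{CFM2}.

\section{Realizations from torus bundles}\label{sec:tori}

We now realize the products $r\cup y$ of Theorem \ref{thm:C}(c). The class of a leafwise symplectic form can only vary affinely, so the polynomial that kills $y$ must first be replaced by a matrix of affine functions.

\subsection{Linearization}

\begin{lemma}\label{lem:linear}
Let $L$ be a lattice and let $y\in H^2(\cB,L)$ be polynomially torsion. There are a lattice $L'$ containing $L$ as a direct summand, and a morphism $\beta:L'\to L'\otimes\OL$, such that $\beta_*y=0$ and the evaluation $\beta_b:L'_{\R,b}\to L'_{\R,b}$ is invertible for every $b$.
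\end{lemma}

\begin{proof}
Let $y\otimes P=0$ with $P\in H^0(\cB,S^nE)$ positive. Enlarging $E$ and multiplying by $\one^2$, we may assume that $\one\in E$ and $n\geq2$. Summing over permutations gives $\widetilde P\in H^0(\cB,E^{\otimes n})$ with $y\otimes\widetilde P=0$ and $\widetilde P(b)=n!\,P(b)$. Put
\[ L_k=L\otimes E^{\otimes k},\qquad L'=L_0\oplus\dots\oplus L_{n-1},\qquad\text{so that}\quad L'\otimes E=L_1\oplus\dots\oplus L_n . \]
For $v_k\in L_k$ define
\[ \beta(v_0)=v_0\otimes\widetilde P,\qquad \beta(v_k)=v_k-v_k\otimes\one\quad(1\leq k\leq n-1). \]
Then $\beta_*y=y\otimes\widetilde P=0$. Let $\epsilon$ denote evaluation of the last tensor factor at $b$. The equation $\beta_b(v)=0$ reads
\[ v_{n-1}=v_0\otimes\epsilon\widetilde P,\qquad v_k=\epsilon v_{k+1}\quad(1\leq k\leq n-2),\qquad \epsilon v_1=0 . \]
It gives $\widetilde P(b)v_0=0$, and hence $v=0$.
\end{proof}

\subsection{Cup products}

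\begin{proposition}\label{prop:tori}
Let $L$ be a lattice, $r\in H^1(\cB,L^*\otimes\OL)$, and let $y\in H^2(\cB,L)$ be polynomially torsion. There is a torsor $p:M\to\cB$ under a bundle of tori, with a translation invariant leafwise symplectic form $\omega$, such that
\[ p^*(r\cup y)=0=e[\omega]\quad\text{in }H^2(M,\cL). \]
If $\cB$ is a manifold, then $r\cup y$ is realizable with tori as leaves.
\end{proposition}

\begin{proof}
Take $L'$ and $\beta$ from Lemma \ref{lem:linear}. Let $Y\to\cB$ be the $L'_\R/L'$-torsor with Chern class $y\in H^2(\cB,L')$. Put $Y^\vee=L'^*_\R/L'^*$ and
\[ M=Y\times_\cB Y^\vee,\qquad
\omega_b\big((x,\xi),(x',\xi')\big)=\xi'(\beta_bx)-\xi(\beta_bx'). \]
This form is non-degenerate because $\beta_b$ is invertible.

Since $L^*\otimes\cO$ is acyclic, $r$ is the coboundary, for \eqref{eq:exp}, of a morphism $\tilde r:L\to\cL$. So $r\cup y$ corresponds to $\tilde r_*y\in H^2(\cB,\cL)$. The class $y$ vanishes on $Y$, and therefore $\tilde r_*y$ vanishes on $M$.

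Now consider the Leray spectral sequence of $Y\to\cB$ with coefficients in $A=L'\otimes\OL$. The differential $H^0(\cB,\Hom(L',A))\to H^2(\cB,A)$ sends $\beta$ to $\pm\beta_*y=0$. So $\beta$ is the restriction to the fibers of a class in $H^1(Y,L'\otimes\OL)$. Likewise, as $Y^\vee$ has a section, the identity of $L'^*$ is the restriction of a class in $H^1(Y^\vee,L'^*)$. The product of these two classes lies in $H^2(M,\OL)$. By \eqref{eq:leafwise}, its image in $H^2(M,\cO)$ is $\pm[\omega]$. Hence $e[\omega]=0$. The last assertion follows from Proposition \ref{prop:criterion}.
\end{proof}

In general this $M$ is an orbifold. The next lemma removes its isotropy, and will also serve to kill torsion classes.

\begin{lemma}\label{lem:surface}
Let $(M,\omega)$ be as in Proposition \ref{prop:tori}. Suppose that $M=\widetilde M/G$ for a proper action of a discrete group on a manifold. Let $\widehat G\to G$ be a surjection with finite kernel $A$. Let $\widehat G\to Q$ be a homomorphism to a finite group which is injective on the stabilizer of each point of $\widetilde M$. Then there is a manifold $M'\to M$ such that:
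\begin{enumerate}[(i)]
\item the classifying map $M'\to BG$ factors through $B\widehat G$;
\item every class of $H^2(\cB,\cL)$ that vanishes in $H^2(M',\cL)$ is realizable with K\"ahler leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $Q$ is a quotient of a surface group, so it acts freely and holomorphically on a closed connected Riemann surface $Z$. Let $\omega_Z$ be an invariant area form. Then $M'=(\widetilde M\times Z)/\widehat G$ is a manifold satisfying (i). It fibers over $M$ with compact connected fiber $Z/A$.

The form $\omega'=\omega+\omega_Z$ is symplectic along the fibers of $M'\to\cB$. The leaves are K\"ahler: use the complex structure of $Z$ and, on the torus $F_b$, a constant compatible complex structure invariant under the finite isotropy group of $b$. The form $\omega_Z$ is closed on $M'$, so its leafwise class comes from $H^2(M',\R)$. As $\R\subset\OL$, we get $e[\omega']=0$. Now (ii) follows from Proposition \ref{prop:criterion}.
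\end{proof}

\section{The realization theorem I: admissible groups}\label{sec:I}

Throughout this section $\cB$ has finite type.

\subsection{Effaceable classes}
Call a rational local system, or a rational representation, \emph{integral} if it has the form $L\otimes\Q$ for a lattice $L$. This property passes to subobjects, quotients, duals and tensor products. For finitely generated groups it also passes to extensions. If $C$ is integral, call $z\in H^2(\cB,C)$ {\bf effaceable} if it is killed by an injection $C\to C'$ with $C'$ integral.

For a positive $P\in H^0(\cB,S^nE)$, put $\overline S=S^nE_\Q/\Q P$. Let $\delta_P$ be the connecting map of
\begin{equation}\label{eq:deltaP}
0\longrightarrow E_\Q\stackrel{\otimes P}{\longrightarrow}E\otimes S^nE_\Q\longrightarrow E\otimes\overline S\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:cup}
Let $c_E\in H^3(\cB,E)$. Suppose that, over $\Q$, $c_E=\delta_Pz$ with $z$ effaceable. Then a non-zero multiple of $c_E$ equals $r\cup y$, where $L$ is a lattice, $r\in H^1(\cB,L^*\otimes E)$, and $y\in H^2(\cB,L)$ is polynomially torsion.
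\end{lemma}

\begin{proof}
Let $C=E\otimes\overline S\to C'$ kill $z$, and put $U=C'/C$. Then $z=r\cup a$ for some $a\in H^1(\cB,U)$, where $r\in H^1(\cB,U^*\otimes C)$ is the class of the extension $C'$. Similarly $\delta_Pz=u\cup z$, where $u\in H^1(\cB,\overline S^*)$ is the class of $0\to\Q\to S^nE_\Q\to\overline S\to0$. The class of an extension vanishes when pushed forward to its middle term, so $u\otimes P=0$. Thus $c_E=\pm\, r\cup y$, where
\[ y=u\cup a\in H^2(\cB,\overline S^*\otimes U),\qquad y\otimes P=0 . \]
Choose a lattice $L$ in $\overline S^*\otimes U$, and multiply $r$, $y$ and $P$ by suitable positive integers.
\end{proof}

\subsection{Two properties of admissible groups}

\begin{lemma}\label{lem:efface}
If $\Gamma$ is admissible and $V$ is an integral representation, then every class in $H^2(\Gamma,V)$ is effaceable.
\end{lemma}

\begin{proof}
By coinduction and Shapiro's lemma we may pass to a subgroup of finite index. So assume that $\Gamma$ itself has a series as in the definition. All the groups that occur are of type $FP_\infty$, so their cohomology commutes with directed unions.

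Let $\cA=\cA_\Gamma$ be the algebra of matrix coefficients of integral representations, with $\Gamma$ acting by right translation. It is a union of integral representations. For integral $V$, the map $f\mapsto(g\mapsto gf(g))$ gives an isomorphism
\begin{equation}\label{eq:untwist}
V\otimes\cA\cong\cA^{\dim V}.
\end{equation}
As $V$ embeds in $V\otimes\cA$, it suffices to show that $H^2(\Gamma,\cA)=0$.

First, $H^1(\Gamma,\cA)=0$. Indeed, a cocycle takes values in an integral $V\subset\cA$, and becomes a coboundary in the extension $V'$ of $\Q$ by $V$ that it defines. Evaluation at the identity extends from $V$ to a linear form on $V'$. The corresponding matrix coefficients extend the inclusion $V\subset\cA$ to a morphism $V'\to\cA$.

We now use induction on the length of the series. Let $N$ be its smallest non-trivial term and let $\Gamma'=\Gamma/N$. Then $\cA^N=\cA_{\Gamma'}$, and $H^2(\Gamma',\cA_{\Gamma'})=0$ by induction. By the Hochschild-Serre spectral sequence, it suffices to prove that $H^1(N,\cA)=H^2(N,\cA)=0$.

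Put $H=H^1(N,\cA)$, a union of integral representations of $\Gamma'$. The five-term sequence gives $H^{\Gamma'}=0$. If $U\subset H$ is integral, then \eqref{eq:untwist} gives
\[ U^*\otimes H=H^1(N,U^*\otimes\cA)\cong H^{\dim U}. \]
This has no invariants, so $U=0$. Hence $H=0$.

It follows that, for a basis $\chi_1,\dots,\chi_k$ of $\Hom(N,\Z)$, there are $x_i\in\cA$ with $n\cdot x_i=x_i+\chi_i(n)$. Let $N$ act on $\Q[X_1,\dots,X_k]$ by the same translations. Substituting $X_i=x_i$ makes $\cA$ an $N$-equivariant retract of $\cA\otimes\Q[X]$. It is therefore enough to show that $H^2(N,V\otimes\C[X])=0$ for finite-dimensional complex $V$. We use the fact that $\lambda\tau-1$ is surjective on $\C[X]$ for every non-trivial translation $\tau$ and every $\lambda\in\C$.
\begin{itemize}
\item If $N$ is free, there is nothing to prove.
\item If $N=\Z^k$, filter $V$ by characters and apply the K\"unneth formula.
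\item If $N$ is a surface group, $H^2$ is the space of coinvariants. Choose $n$ with $\chi_1(n)\neq0$. Triangularizing $n$ on $V$ shows that $n-1$ is surjective on $V\otimes\C[X]$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:vtf}
Suppose $G$ has a finite subnormal series whose factors are finite groups, finitely generated free groups or surface groups. Then $G$ has a torsion-free normal subgroup of finite index.
\end{lemma}

\begin{proof}
Let $G_1$ be the largest proper term. By induction it has a torsion-free subgroup $K$ of finite index. As $G_1$ is finitely generated, we may take $K$ characteristic. Then $G/K$ is an extension of $G/G_1$ by a finite group. It splits over a torsion-free subgroup of finite index of $G/G_1$. This is clear if $G/G_1$ is finite or free. For a surface group, pass to the centralizer of the kernel to obtain a central extension, and then to a cover whose degree is the order of its kernel. Thus $G/K$ has a torsion-free subgroup of finite index. Its preimage in $G$ is torsion-free, and we take the normal core.
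\end{proof}

\subsection{The realization}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Necessity is Theorem \ref{thm:A}. Conversely, let $c\otimes P=0$ with $P\in H^0(\cB,S^nE)$ positive. After enlarging $E$, the class $c$ has a lift $c_E\in H^3(\cB,E)$ with $c_E\otimes P=0$. By \eqref{eq:deltaP}, $c_E=\delta_Pz$ over $\Q$ for some $z$. Since $\widetilde B$ is $2$-connected, $H^2(\cB,\cdot)=H^2(\Gamma,\cdot)$ for local coefficients. So $z$ is effaceable by Lemma \ref{lem:efface}. Lemma \ref{lem:cup} and Proposition \ref{prop:tori} now give an integer $m>0$ and a torus bundle $p:M\to\cB$, with leafwise symplectic form $\omega$, such that $m\,p^*c=0=e[\omega]$ in $H^2(M,\cL)$.

It remains to remove the factor $m$. Multiplication by $m$ is surjective on $\cL$, and its kernel is the finite local system $A\cong\Lambda/m\Lambda$. So $p^*c$ comes from a class $a\in H^2(M,A)$.

Write $M=\widetilde M/G$, where $\widetilde M$ is the universal cover of the manifold $M\times_\cB\widetilde B$. Then $\widetilde M$ is $2$-connected, and $G$ is an extension of $\Gamma$ by a finitely generated free abelian group. Hence $a\in H^2(G,A)$ is the class of an extension $\widehat G$ of $G$ by $A$, and $a$ vanishes on $\widehat G$. By Lemma \ref{lem:vtf}, $\widehat G$ has a finite quotient into which all its finite subgroups inject. So Lemma \ref{lem:surface} applies. By part (i), the class $a$ vanishes on $M'$, and therefore so does $c$. By part (ii), $c$ is realizable with K\"ahler leaves.
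\end{proof}

\begin{example}\label{ex:two}
Let $B_1$ be a tubular neighborhood of a $3$-torus embedded in $\R^4$. Then $H^3(B_1,\OL)=\R\oplus\Z^4$ is torsion-free, so only the trivial gerbe is realizable.

Let $B_2=\R/\Z\times U$, where $U$ is a tubular neighborhood of a $2$-torus in $\R^3$, and let $t$ be the first coordinate. For any local system, $H^3(B_2,\cdot)$ is the group of coinvariants. The monodromy of $\OL$ is generated by $\tau:t\mapsto t+\one$, so $H^3(B_2,\OL)=\R/\Z\oplus\Z^4$. Over $\Q$, the operator $\tau-1$ has the same image as the derivation $\nu=\log\tau$. If $\ell\in\OL$ is invariant, then $\ell\otimes\one^2=\nu(\ell\otimes t\one)$. Moreover
\[ t\otimes\one^2=\nu\big(t\otimes t\one-\tfrac12\one\otimes t^2\big). \]
So every class is polynomially torsion, and every gerbe is realizable. Both $B_1$ and $B_2$ are diffeomorphic to $T^3\times\R$.
\end{example}

\section{The realization theorem II: Lefschetz leaves}\label{sec:II}

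\subsection{A trace formula}
Let $p:M\to\cB$ be any bundle with closed connected fibers and let $E$ be a lattice. Let $(\gamma,W)$ be forms as in \eqref{eq:forms} representing a class of $H^3(p,E)$. Put $\cH=\bigoplus_j\cH^j$, and let $N$ be its rank. Let $L$ be the lattice of endomorphisms of degree $-1$ of $H^\bullet(F_b,\Z)/\text{torsion}$. Write $W_0$ also for cup product with $W_0$, and define a skew pairing
\[ \beta:L\otimes L\to E,\qquad \beta(a,a')=\tr\big(W_0(aa'-a'a)\big). \]
Here $\tr$ is the ordinary trace, not the supertrace. We extend pairings to forms by wedging the form parts in the order written. In particular, $\beta$ is symmetric on $L_\R$-valued $1$-forms.

\begin{proposition}\label{prop:trace}
There are a closed form $y\in\Omega^2(\cB,L_\R)$ and a form $s\in\Omega^1(\cB,L^*\otimes E_\R)$ such that
\[ \d s=\beta(y,\cdot),\qquad N[\gamma]=-2[s(y)] . \]
If $y$ is exact, so is $\gamma$. If $\Sigma\to\cB$ is a $2$-sphere, then the total cohomology of $M|_\Sigma$ has dimension $2N-2\operatorname{rank}\int_\Sigma y$.
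\end{proposition}

\begin{proof}
Choose a horizontal distribution and a metric on the fibers. As in \cite{BL}, view $\Omega(M)$ as the forms on $\cB$ with values in $\Omega(F)$. Then $\d=\d_0+\partial$, where $\d_0$ is the vertical differential and $\partial$ raises the base degree. Fiberwise Hodge theory gives an $\Omega(\cB)$-linear contraction $(i_0,\pi_0,h_0)$ of $(\Omega(M),\d_0)$ onto $\Omega(\cB,\cH)$, with
\[ h_0i_0=0,\qquad \pi_0h_0=0,\qquad h_0^2=0. \]
The perturbation lemma (see \cite{Cr}) yields a differential $D=\nabla+D_2+D_3+\cdots$ on $\Omega(\cB,\cH)$, and quasi-isomorphisms $i$, $\pi$ to and from $(\Omega(M),\d)$ with $\pi i=1$. Here $\nabla$ is the Gauss-Manin connection. The three identities above make $h_0\partial i_0$, $\pi_0\partial h_0$ and $h_0\partial h_0$ linear over $\Omega(\cB)$. Hence $i$ and $\pi$ are $\Omega(\cB)$-linear, and $D_j\in\Omega^j(\cB,\End^{1-j}\cH)$.

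Write $\pi\circ W\circ i=W_0+W_1+W_2+\cdots$, with $W_j\in\Omega^j(\cB,\End^{2-j}\cH\otimes E)$. Its commutator with $D$ is $\pi\circ p^*\gamma\circ i=\gamma\cdot\mathrm{id}$. In base degrees $2$ and $3$ this reads
\begin{equation}\label{eq:components}
\d W_1=[W_0,D_2],\qquad \d W_2+[D_2,W_1]+[D_3,W_0]=\gamma\cdot\mathrm{id}.
\end{equation}
Put $y=D_2$, which is closed because $D^2=0$, and put $s(a)=\tr(W_1a)$. The first equation gives $\d s=\beta(y,\cdot)$.

For the second, write locally $D_2=\sum\alpha\otimes a$ and $W_1=\sum\eta\otimes w$. The endomorphisms $a$, $w$ and the $1$-forms $\eta$ are odd, so the sign rule gives
\[ [D_2,W_1]=D_2W_1-W_1D_2=-\sum\eta\wedge\alpha\otimes(aw+wa). \]
The trace of this is $-2s(y)$. The trace of $[D_3,W_0]$ is zero. Hence $N\gamma=\d\tr W_2-2s(y)$.

If $y=\d\eta$, then $s(y)=\d\big(\frac12\beta(\eta,\eta)-s(\eta)\big)$, so $\gamma$ is exact. Over a sphere, $\cH$ is trivial and $D=\d+y$, which gives the last assertion.
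\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(c)$\Rightarrow$(b). Write $\cB=B_0/Q$ with $B_0$ a manifold and $Q$ finite. Apply Proposition \ref{prop:tori}, and then Lemma \ref{lem:surface} with $\widetilde M=M\times_\cB B_0$ and $\widehat G=G=Q$. If $\cB$ is a manifold, the second step is not needed.

(b)$\Rightarrow$(a). Finite covers of compact K\"ahler manifolds are K\"ahler.

(a)$\Rightarrow$(c). We may assume that $c$ itself is realized. Take $c_E$, $\gamma$, $W$ as in \eqref{eq:forms} and apply Proposition \ref{prop:trace}. If $L=0$, then $c_E$ is torsion and (c) holds. So let $l>0$ be the rank of $L$.

\smallskip
\emph{Step 1: a positive polynomial.} By \eqref{eq:W0} and hard Lefschetz, $W_0(b)$ belongs to an $\mathfrak{sl}_2$-triple on $\cH_b$ for which $\End^j\cH_b$ has weight $j$. Therefore $[W_0(b),\cdot]:\End^{-1}\cH_b\to\End^1\cH_b$ is bijective. The trace pairing between these two spaces is perfect, so the skew form $\beta_b$ is non-degenerate for every $b$. Its determinant in a $\Z$-basis of $L$ does not depend on the basis. It defines a positive section $P=\det\beta\in H^0(\cB,S^lE)$.

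\smallskip
\emph{Step 2: a primitive.} View $a\mapsto\beta(a,\cdot)$ as a matrix over $S^\bullet E$, and let $\adj$ be its adjugate. The form $t=\adj(s)\in\Omega^1(\cB,L\otimes S^lE_\R)$ satisfies $\d t=Py$. Put
\[ z=\tfrac12\beta(t,t)-P\,s(t)\in\Omega^2(\cB,E\otimes S^{2l}E_\R), \]
where the values of the displayed $\beta$ and $s$ are placed in the first factor. Then
\[ \d z=P\beta(y,t)-P\big(\beta(y,t)-P\,s(y)\big)=s(y)\otimes P^2 . \]
Let $C=E\otimes(S^{2l}E_\Q/\Q P^2)$. The reduction $\bar z\in\Omega^2(\cB,C_\R)$ is closed, and $[s(y)]=\delta_{P^2}[\bar z]$.

\smallskip
\emph{Step 3: effacing $\bar z$.} Let $U$ be the cokernel of $\beta:L_\Q\to L^*\otimes E_\Q$. The reduction $\bar s\in\Omega^1(\cB,U_\R)$ is closed. Each $\sigma\in H^1(\cB,U)$ defines an extension $0\to\Q\to A_\sigma\to U^*\to0$, and $\sigma$ vanishes in $H^1(\cB,U\otimes A_\sigma)$. Let $A$ be the tensor product of the $A_\sigma$ over a basis of $H^1(\cB,U)$. It is integral, and it has a non-zero section $1_A$ such that $\bar s\otimes1_A$ is exact. Hence
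\[ s\otimes1_A=\beta(\eta,\cdot)+\d g,\qquad t\otimes1_A=P\eta+\d g', \]
for some $\eta\in\Omega^1(\cB,L\otimes A_\R)$ and $g\in\Omega^0(\cB,L^*\otimes E\otimes A_\R)$, with $g'=\adj(g)$.

Substitute these into $z\otimes1_A^2$, multiplying the $A$-coefficients in $S^2A$. The two terms $P\beta(\eta,\d g')$ cancel. Modulo forms with values in $E\otimes\R P^2\otimes S^2A$, we are left with
\[ \tfrac12\beta(\d g',\d g')-P\,\d g(\d g'), \]
which is exact. So $[\bar z]\in K\otimes\R$, where $K$ is the kernel of $H^2(\cB,C)\to H^2(\cB,C\otimes S^2A)$. The elements of $K$ are effaceable.

By Proposition \ref{prop:trace}, the rational class $c_E$ lies in $\delta_{P^2}(K)\otimes\R$, and hence in $\delta_{P^2}(K)$. Lemma \ref{lem:cup} now gives (c).
\end{proof}

\begin{example}\label{ex:sphere}
Let $B=\R/\Z\times(\R^3\setminus\{0\})$, with generators $u\in H^1(B,\Z)$ and $v\in H^2(B,\Z)$. Let $c$ be the image of $\sqrt2\,u\cup v$ under $\R\to\OL$. In $H^3(B,\OL)=\R/\Z\oplus\Z^4$ it equals $\pm\sqrt2$, so it has infinite order. It is polynomially torsion, since $u\otimes\one$ is the coboundary of the first coordinate.

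On the other hand, a polynomially torsion class $y\in H^2(B,L)$ vanishes rationally on the unit sphere, over which all local systems are constant. Restriction to this sphere is injective on $H^2(B,L_\Q)$, so $y$ is torsion. Thus $c$ fails condition (c), and no non-zero multiple of it is realizable with hard Lefschetz leaves.
\end{example}

\section{A further obstruction}\label{sec:further}

We modify Example \ref{ex:sphere} so that the symplectic class cannot vary along the sphere. This removes the assumption on the leaves.

\subsection{Hamiltonian fibrations over the sphere}
We use two known facts. First, a symplectic fibration over $S^2$ with closed connected fiber $(F,\omega)$ is Hamiltonian if and only if $[\omega]$ extends to the total space \cite{LMP,LM}. Second, the rational cohomology of the total space of a Hamiltonian fibration over $S^2$ is additively isomorphic to $H^\bullet(F)\otimes H^\bullet(S^2)$. This was proved in \cite{LMP} under a hypothesis on $F$, and in \cite{Mc} for every closed $F$.

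\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{thm:D}]
In $\R^3$, choose a locally finite family of disjoint closed horizontal discs $\Delta_i$ and $\Delta_i+v_i$, for $i\geq1$. Take them disjoint from the closed unit ball and from a ray starting at the origin. Arrange that the coordinates of all the $v_i$ are linearly independent over $\Q$. Remove the origin and the boundary circles, and cut along the discs. Glue the upper side of each disc to the lower side of its partner by translation. The result is an integral affine $3$-manifold $B'$ whose holonomy contains the translations $v_i$.

The ray is dual to a class $v\in H^2(B',\Z)$ of degree one on the unit sphere $S^2$. Put $B=\R/\Z\times B'$, and let $c\in H^3(B,\OL)$ be the image of $\sqrt2\,u\cup v$. As in Example \ref{ex:sphere}, $c\otimes\one=0$, where we take for $E$ the lattice spanned by $\one$ and the first coordinate. Also as there, the restriction of $c$ to $Y=\R/\Z\times S^2$ has infinite order.

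Suppose that $mc$ is realized by $(M,\omega)$, with $m\neq0$. Let $\kappa$ and $W_0$ be as in Section \ref{sec:criterion}. The periods of $W_0$ on $H_2(F_b,\Z)$ form a finitely generated subgroup of the stalk of $\OL$, invariant under monodromy. If one of them had a non-zero linear part $\lambda\in\Z^3$ along $B'$, this subgroup would contain all the constants $\lambda(v_i)$. These are linearly independent over $\Q$, which is impossible. So the periods depend only on the first coordinate.

By \eqref{eq:W0}, the class $[\omega_b]$ is then parallel along $\Sigma=\{0\}\times S^2$. By Moser's argument, $M|_\Sigma$ is a symplectic fibration.

Over the compact manifold $Y$, the class $\kappa$ comes from a lattice $E\subset\OL|_Y$. It is therefore represented there by forms $(\gamma,W)$ as in \eqref{eq:forms}. Over $\Sigma$, the system $E$ is constant and $W$ is closed. Evaluating the coefficients of $W$ at a point $b\in\Sigma$ gives a closed form on $M|_\Sigma$ which extends $\pm[\omega_b]$. So $M|_\Sigma$ is Hamiltonian, and its cohomology has dimension $2N$.

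Now apply Proposition \ref{prop:trace} over $Y$. It gives $\int_\Sigma y=0$. Restriction to $\Sigma$ is injective on $H^2(Y,L_\R)$, so $y$ is exact, and hence so is $\gamma$. Then $mc|_Y$ is torsion, a contradiction.
\end{proof}

\end{document}
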